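\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ord}{\mathrm{ord}}

\title{On Orders of Automorphisms of Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
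Fix integers $d_1,\dots,d_c\ge 2$ with $c\ge 2$. Let $M(N)$ be the largest order of an automorphism of a smooth complete intersection of multidegree $(d_1,\dots,d_c)$ in the complex projective space $\PP^{N-1}$. We determine (Theorem \ref{theorem: main}) all multidegrees for which $M(N)$ grows exponentially, and all those for which it is bounded by a polynomial. The growth is exponential exactly when the degrees are pairwise distinct and the numbers $d_j-1$ are powers of a single integer, and then we find $M(N)$ up to a bounded factor. We also obtain (Theorem \ref{theorem: prime}) a congruence restriction on prime orders which needs no assumption on the equations. For $c$ equations of the same degree $d\ge 3$, we prove (Proposition \ref{proposition: equal}) that $\log M(N)=\sqrt{2N/(c-1)}\,\log(d-1)+O(\log N)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{section: introduction}
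Let $c\ge 2$, let $\bd=(d_1,\dots,d_c)$ be a tuple of integers $d_j\ge 2$, and let $N\ge c+4$. We consider smooth complete intersections $X\subset\PP^{N-1}$ of multidegree $\bd$ over $\CC$. Such an $X$ has dimension at least $3$ and is not a quadric. By Benoist \cite[Th\'eor\`eme 3.1]{Ben}, the group $\Aut(X)$ is finite and coincides with the stabilizer of $X$ in $\PGL(N,\CC)$. Keeping $\bd$ fixed, we denote by $M(N)$ the largest order of an element of $\Aut(X)$ as $X$ varies. The problem studied here is to find how large $M(N)$ is.
\smallskip

For hypersurfaces of degree $d\ge 3$ the answer is known. Gonz\'alez-Aguilera and Liendo \cite{GL} proved that a prime $p\nmid d(d-1)$ is the order of an automorphism exactly when $1-d$ has order at most $N$ modulo $p$. Zheng \cite[Theorem 4.8]{Zhe} listed all possible orders. His list shows that the largest one is $(d-1)^N$ up to a bounded factor.
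\smallskip

Much less is known in higher codimension. A general complete intersection of multidegree other than $(2,2)$ has no nontrivial automorphism, see \cite{CPZ} and \cite{Cui}. The groups of some special families were computed by Kontogeorgis \cite{Kon} and by Duque Franco, Liendo and Palomino \cite{DLP}. The paper \cite{DLP} is the closest to ours. It shows that a prime power order coprime to the degrees satisfies the congruence of \cite{GL} for each $d_j$. This is proved when the degrees are distinct and at least $3$, each defining hypersurface is smooth, and the equations satisfy certain sparsity and rigidity conditions. We are not aware of earlier work that decides for which $\bd$ the exponential growth seen for hypersurfaces persists.
\smallskip

Our main result (Theorem \ref{theorem: main}) decides this for every $\bd$. The function $M(N)$ grows exponentially if and only if the degrees are pairwise distinct and all the $d_j-1$ are powers of one integer. In that case we determine $M(N)$ up to a bounded factor. When a degree is repeated, either $M(N)$ is bounded by a polynomial, or $\log M(N)$ has the order of magnitude $N^{1/(r+1)}$, where $r$ is the multiplicative rank of the numbers $d_j-1$. We say exactly which of the two happens. For instance, $M(N)$ is comparable to $2^N$ for $\bd=(3,9)$ and to $2^{N/2}$ for $\bd=(3,5)$. It is subexponential for $\bd=(3,4)$, and polynomially bounded for $\bd=(3,3,4)$.
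\smallskip

One case is left with a gap. For distinct degrees with $r\ge 2$ we show that the growth is neither polynomial nor exponential, but our two bounds for $\log M(N)$ do not match. See Remark \ref{remark: gap}. Our second result (Theorem \ref{theorem: prime}) concerns prime orders, and applies as soon as one degree is at least $3$. A prime order either divides an integer within bounded distance of $N$, or the degrees are distinct and the numbers $1-d_j$ together generate a group of order at most $N$ modulo that prime.
\smallskip

Here is an outline of the proof. As in \cite{GL} and \cite{Zhe}, we diagonalize the automorphism and look at the monomials that smoothness forces to appear. In additive notation, the $j$-th equation gives an affine map of slope $1-d_j$, which preserves the set of eigenvalues up to boundedly many exceptions. For one equation we can rescale to make this map linear. For several equations this is not possible, since the maps need not commute. The key step (Proposition \ref{proposition: tau}) shows that the translations which measure their failure to commute have order at most a fixed power of $N$. After passing to a small power of the automorphism, we are left with a finite subset of $\QQ/\ZZ$ which is stable under multiplication by every $1-d_j$. If two degrees coincide, the dimensions of the eigenspaces must moreover increase strictly along the orbits. This excludes the cycles and shortens the chains that produce large orders on hypersurfaces.
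\smallskip

Section \ref{section: notation} fixes notation and gives one necessary and one sufficient condition for smoothness. In Section \ref{section: examples} we construct complete intersections with automorphisms of large order. The two theorems are stated and proved in Section \ref{section: orders}. Section \ref{section: equal} treats equations of equal degree more precisely and lists some examples.

\section{Notation and Preliminaries}
\label{section: notation}
The multidegree $\bd$ is fixed throughout. The letter $C$ stands for a positive constant that depends only on $\bd$ and may change from line to line. Implied constants also depend only on $\bd$. We write $f\asymp g$ if $f/g$ lies between two positive constants for all large $N$.
\smallskip

Put $b_j=1-d_j$. Let $\Gamma$ be the subgroup of $\QQ^\times$ generated by $b_1,\dots,b_c$, let $\Gamma^+\subset\ZZ$ be the multiplicative monoid they generate, and let $r$ be the rank of $\Gamma$. Suppose $r=1$. Then the absolute values of the elements of $\Gamma$ are the powers of a rational number $B>1$. It is an integer, because a positive power of it is one. In this case we put $\kappa=2$ if $-1\in\Gamma$, and $\kappa=1$ otherwise. Thus $\Gamma$ has $\kappa$ elements of absolute value $B^i$ for each $i\in\ZZ$.

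\subsection{Weights of an Automorphism}
Let $X\subset\PP^{N-1}$ be a smooth complete intersection of multidegree $\bd$, and let $g\in\Aut(X)$. Choose a lift $\widetilde g\in\GL(N,\CC)$ of finite order, and coordinates in which
\begin{equation*}
\widetilde g=\diag\big(\exp(2\pi\sqrt{-1}\,w_1),\dots,\exp(2\pi\sqrt{-1}\,w_N)\big),\qquad w_i\in\QQ/\ZZ .
\end{equation*}
We call $w_i$ the \emph{weight} of $x_i$, and $\sum a_iw_i$ the weight of the monomial $\prod x_i^{a_i}$. Let $W=\{w_1,\dots,w_N\}$. For $w\in\QQ/\ZZ$, let $\mu(w)$ be the number of variables of weight $w$. The order of $g$ is the order of the subgroup generated by the differences $w_i-w_k$.
\smallskip

The ideal of $X$ is stable under $\widetilde g$. By complete reducibility it is generated by eigenvectors $F_1,\dots,F_c$ of degrees $d_1,\dots,d_c$. All monomials of $F_j$ then have the same weight, which we denote by $\epsilon_j$. A change of lift replaces $w_i$ by $w_i+t$ and $\epsilon_j$ by $\epsilon_j+d_jt$, where $t\in\QQ/\ZZ$ is arbitrary. Replacing $g$ by $g^k$ multiplies all $w_i$ and $\epsilon_j$ by $k$.

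\begin{defn}
For $w\in\QQ/\ZZ$ put $\alpha_j(w)=b_jw+\epsilon_j$. Let $z(w)$ be the number of indices $j$ with $\alpha_j(w)=w$, that is, with $d_jw=\epsilon_j$. We call $w$ \emph{special} if $z(w)>0$.
\end{defn}

There are at most $d_1+\dots+d_c$ special elements. The elements $\tau_{ij}=d_j\epsilon_i-d_i\epsilon_j$ do not depend on the lift, and a direct computation gives
\begin{equation}
\label{equation: commutator}
\alpha_i\alpha_j(w)=\alpha_j\alpha_i(w)+\tau_{ij}.
\end{equation}

\subsection{Conditions for Smoothness}
For a single equation, the following lemma is contained in \cite[Lemma 3.2]{OY}, see also \cite[Lemma 4.1]{Zhe}. The term $t-1$ appears only in higher codimension.

\begin{lem}
\label{lemma: necessary}
Let $w\ne w'$ be elements of $\QQ/\ZZ$ with $\mu(w)>z(w)$. Suppose that $\alpha_j(w)=w'$ for $t\ge 1$ indices $j$. Then
\begin{equation*}
\mu(w')\ge\mu(w)-z(w)+t-1 .
\end{equation*}
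In particular, if $w\in W$ is not special, then $\alpha_j(w)\in W$ for every $j$.
\end{lem}
\begin{proof}
Let $V\subset\CC^N$ be the subspace on which all variables of weight different from $w$ vanish. The form $F_j$ vanishes on $V$ unless $d_jw=\epsilon_j$. So the intersection $Y$ of $V$ with the affine cone over $X$ is a cone of dimension at least $\mu(w)-z(w)\ge 1$.
\smallskip

The derivative $\partial F_j/\partial x_i$ vanishes on $V$ unless $w_i=\alpha_j(w)$. Hence the $t$ given rows of the Jacobian matrix, restricted to $Y$, are supported in $\mu(w')$ columns. They form a $t\times\mu(w')$ matrix which vanishes at the origin. Since $X$ is smooth, it has rank $t$ at every other point of $Y$. In particular $\mu(w')\ge t$. By \cite{EN}, a minimal prime of the ideal of maximal minors of such a matrix has height at most $\mu(w')-t+1$. Therefore $\dim Y\le\mu(w')-t+1$.
\end{proof}

In the other direction we use a variant of the quasi-smoothness criteria of Iano-Fletcher \cite[Section 8]{IF} and of Pizzato, Sano and Tasin \cite[Proposition 3.1]{PST}. Assign arbitrary weights in $\QQ/\ZZ$ to $x_1,\dots,x_N$. Let $L_j$ be the span of the monomials of degree $d_j$ and weight $0$. For a nonempty set $J$ of variables, let $E(J)$ be the set of indices $j$ such that $L_j$ contains no monomial in the variables of $J$ alone. For $E\subset E(J)$, let $R(J,E)$ be the set of variables $x_i$ such that $x_im\in L_j$ for some $j\in E$ and some monomial $m$ in the variables of $J$. Note that $R(J,E)$ is disjoint from $J$. Note also that $E(J)$ is empty if $J$ contains a variable of weight $0$.

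\begin{lem}
\label{lemma: sufficient}
Suppose that
\begin{equation}
\label{equation: hall}
|R(J,E)|\ge|J|+|E|-1
\end{equation}
for every nonempty $J$ and every nonempty $E\subset E(J)$. Then general forms $F_j\in L_j$ define a smooth complete intersection of multidegree $\bd$.
\end{lem}
\begin{proof}
Fix $J$, and let $T_J\subset\CC^N$ be the torus of points whose nonzero coordinates are exactly those in $J$. We must exclude a common zero $x\in T_J$ of the $F_j$ with a relation $\sum\lambda_j\,dF_j(x)=0$, $\lambda\ne 0$.
\smallskip

For $j\in E(J)$ the form $F_j$ vanishes on $T_J$. For $j\notin E(J)$ the system $L_j$ has no base point on $T_J$. By Bertini's theorem, the restrictions of the latter forms to $T_J$ have independent differentials at their common zeros. Restricting the relation to $T_J$, we see that the support $E$ of $\lambda$ is contained in $E(J)$.
\smallskip

For fixed $(x,\lambda)\in T_J\times(\CC^\times)^E$, consider the linear conditions
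\begin{equation*}
\sum_{j\in E}\lambda_j\frac{\partial F_j}{\partial x_i}(x)=0,\qquad x_i\in R(J,E),
\end{equation*}
on $(F_1,\dots,F_c)$. The condition attached to $x_i$ is nontrivial, and it involves only coefficients of monomials $x_im$ with $m$ a monomial in $J$. So these conditions are independent. After rescaling $x$, and rescaling the $\lambda_j$ accordingly, we may assume that one chosen coordinate of $x$ and one of $\lambda$ equal $1$. The pairs $(x,\lambda)$ then form a family of dimension $|J|+|E|-2<|R(J,E)|$. Hence a general tuple satisfies the conditions for no such pair.
\end{proof}

The complete intersection given by Lemma \ref{lemma: sufficient} is preserved by the diagonal matrix with the assigned weights.

\section{Complete Intersections with Automorphisms of Large Order}
\label{section: examples}
Each construction in this section assigns weights to some of the variables, and gives weight $0$ to all the others. We then verify \eqref{equation: hall}. In doing so we may assume that $J$ has no variable of weight $0$. The weights in the first construction extend those of the chain polynomial $x_1^{d-1}x_2+\dots+x_{N-1}^{d-1}x_N+x_N^d$, compare \cite[Lemma 3.2]{Zhe}.

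\begin{prop}
\label{proposition: chain}
Suppose the degrees are pairwise distinct and $r=1$. Write $\max|b_j|=B^e$. If $k\ge1$ and $N\ge\kappa(k+e)$, then $M(N)\ge B^k$.
\end{prop}
\begin{proof}
For each $\gamma\in\Gamma$ with $1\le|\gamma|<B^{k+e}$, take a variable $x_\gamma$ of weight $\gamma/B^k$. This uses $\kappa(k+e)$ variables. Both $0$ and $1/B^k$ occur as weights, so the diagonal automorphism has order $B^k$.
\smallskip

We regard $J$ as a set of elements $\gamma$ with $|\gamma|<B^k$. The monomial $x_\gamma^{d_j-1}x_{b_j\gamma}$ lies in $L_j$. Thus $R(J,E)$ contains $x_{b_j\gamma}$ for all $j\in E$ and $\gamma\in J$. Let $j_0\in E$ have the smallest degree, and let $\gamma_0\in J$ have the largest absolute value. The $|E|-1$ numbers $b_j\gamma_0$ with $j\in E\setminus\{j_0\}$ are distinct, and they exceed all elements of $b_{j_0}J$ in absolute value. This gives \eqref{equation: hall}.
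\end{proof}

The next two constructions use Chowla's extension of the Cauchy--Davenport theorem \cite[Chapter 2]{Nat}. It states that
\begin{equation}
\label{equation: chowla}
|A+A'|\ge\min(n,|A|+|A'|-1)
\end{equation}
for nonempty subsets $A,A'$ of a cyclic group of order $n$, provided that the difference of any two distinct elements of $A'$ generates the group. This proviso is automatic when $n$ is prime.

\begin{prop}
\label{proposition: landau}
If the degrees are pairwise distinct, then $\log M(N)\ge(1+o(1))\sqrt{N\log N}$.
\end{prop}
\begin{proof}
Let $p_1,\dots,p_s$ be distinct primes greater than all $d_j$, with $\sum p_i\le N$. Let $A_i\subset\QQ/\ZZ$ be the subgroup of order $p_i$. Take one variable of weight $w$ for each nonzero $w\in A_1\cup\dots\cup A_s$. At least one variable of weight $0$ remains, and the diagonal automorphism has order $p_1\cdots p_s$.
\smallskip

We regard $J$ as a set of weights and put $J_i=J\cap A_i$. We may assume $J_1\ne\emptyset$. Let $d$ be the largest degree $d_j$ with $j\in E$. Since the degrees are distinct, we have $d-1\ge|E|$. For $i\ge2$, the set $R(J,E)$ contains the $|J_i|$ variables with weights in $(1-d)J_i$. It remains to find $|J_1|+|E|-1$ elements of $A_1$ which are weights of variables in $R(J,E)$.
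\smallskip

If $J_1=\{w\}$, we take the elements $b_jw$ with $j\in E$. They are distinct because $p_1$ exceeds all degrees. If $|J_1|\ge2$, let $\Sigma$ be the set of sums of $d-1$ elements of $J_1$, repetitions allowed. Every variable with weight in $-\Sigma$ lies in $R(J,E)$. So $-\Sigma$ is disjoint from $J_1$, and $\Sigma\ne A_1$. Repeated use of \eqref{equation: chowla} gives
\begin{equation*}
|\Sigma|\ge(d-1)(|J_1|-1)+1\ge|E|(|J_1|-1)+1\ge|J_1|+|E|-1 .
\end{equation*}
Hence $M(N)\ge p_1\cdots p_s$.
\smallskip

We conclude as in Landau's estimate for the order of a permutation \cite{Lan}. By the prime number theorem, the primes between $\max d_j$ and $y$ have sum $(1+o(1))y^2/(2\log y)$ and product $\exp((1+o(1))y)$. So we can use all of them for some $y=(1+o(1))\sqrt{N\log N}$.
\end{proof}

For a prime $p$ greater than all $d_j$, let $\Gamma_p$ be the subgroup of $\FF_p^\times$ generated by $b_1,\dots,b_c$.

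\begin{prop}
\label{proposition: cycle}
Suppose the degrees are pairwise distinct, and let $p$ be a prime greater than all of them. If $|\Gamma_p|\le N$ and each ratio $b_i/b_j$ with $i\ne j$ generates $\Gamma_p$, then some smooth complete intersection of multidegree $\bd$ in $\PP^{N-1}$ has an automorphism of order $p$.
\end{prop}
\begin{proof}
Take a variable of weight $\gamma/p$ for each $\gamma\in\Gamma_p$. There are at least two of them, so the diagonal automorphism has order $p$. Regard $J$ as a subset of $\Gamma_p$. Then $R(J,E)$ contains $\bigcup_{j\in E}b_jJ$. This union is disjoint from $J$, so it is a proper subset of $\Gamma_p$. Now \eqref{equation: chowla} gives \eqref{equation: hall}.
\end{proof}

The last construction allows repeated degrees, at the cost of growing eigenspaces.

\begin{prop}
\label{proposition: tower}
Suppose that at most one degree equals $2$, and that some prime $\ell$ divides $d_j-1$ for every $j$ with $d_j\ge3$. Then $\log M(N)\ge C^{-1}N^{1/(r+1)}$ for large $N$.
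\end{prop}
\begin{proof}
Let $v$ be the $\ell$-adic valuation, put $e=\max v(b_j)$, and let $k\ge1$. To each $\gamma\in\Gamma^+$ with $v(\gamma)<k+e$ we attach $c\,v(\gamma)+1$ variables of weight $\gamma/\ell^k$. Up to sign, such a $\gamma$ is a product of fewer than $k+e$ of the $b_j$. As $\Gamma$ has rank $r$, there are $O(k^r)$ such elements. So we use $O(k^{r+1})$ variables, and the diagonal automorphism has order $\ell^k$.
\smallskip

Let $S$ be the set of those $\gamma$ to which some variable of $J$ is attached. Then $v(\gamma)<k$ for $\gamma\in S$. For any $j\in E$, the set $R(J,E)$ contains all variables attached to the elements of $b_jS$. Therefore
\begin{equation*}
|R(J,E)|\ge\sum_{\gamma\in S}\big(c\,v(\gamma)+1+c\,v(b_j)\big)\ge|J|+c\,v(b_j).
\end{equation*}
This proves \eqref{equation: hall} when $|E|=1$. When $|E|\ge2$ we can choose $j\in E$ with $d_j\ge3$, and then $c\,v(b_j)\ge c>|E|-1$. Taking $k$ as large as $N$ allows gives the bound.
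\end{proof}

\section{Orders of Automorphisms}
\label{section: orders}
We can now state the main theorem. When some degree is at least $3$, we denote by $D$ the greatest common divisor of the numbers $d_j-1$ with $d_j\ge3$. Pairwise distinct degrees force $r\ge1$, so the four cases below cover every multidegree.

\begin{thm}
\label{theorem: main}
Let $c\ge2$ and $d_1,\dots,d_c\ge2$.
\begin{enumerate}[(i)]
\item If the degrees are pairwise distinct and $r=1$, then $M(N)\asymp B^{N/\kappa}$.
\item If the degrees are pairwise distinct and $r\ge2$, then
\begin{equation*}
(1+o(1))\sqrt{N\log N}\le\log M(N)\le CN^{\frac12+\frac1{2r}} .
\end{equation*}
\item If some degree is repeated, at most one degree equals $2$, and $D>1$, then
\begin{equation*}
\log M(N)\asymp N^{\frac1{r+1}} .
\end{equation*}
\item If two degrees equal $2$, or if some degree is repeated and $D=1$, then $M(N)\le N^C$.
\end{enumerate}
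In particular, $M(N)$ grows exponentially exactly in case (i), and it is bounded by a polynomial exactly in case (iv).
\end{thm}

The lower bounds were proved in Section \ref{section: examples}. For the upper bounds we fix $X$ and $g$, with the notation of Section \ref{section: notation}. Our first aim is to bound the orders of the $\tau_{ij}$.

\begin{lem}
\label{lemma: relations}
Let $H\ge2$. Suppose that each weight satisfies a relation
\begin{equation*}
A_iw_i=A_{i1}\epsilon_1+\dots+A_{ic}\epsilon_c ,
\end{equation*}
where the coefficients are integers of absolute value at most $H$ and $A_i\ne0$. Then every $\tau_{jk}$ has order at most $H^C$.
\end{lem}
\begin{proof}
Let $e_1,\dots,e_c$ be the standard basis of $\QQ^c$, and put $\lambda_i=(A_{i1},\dots,A_{ic})/A_i\in\QQ^c$. To each monomial $\prod x_i^{a_i}$ of each $F_j$ we attach the vector
\begin{equation*}
\rho=A\Big(\sum_ia_i\lambda_i-e_j\Big),\qquad\text{where }A=\prod_{a_i>0}A_i .
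\end{equation*}
Its entries are integers of absolute value at most $(d_j+1)H^{d_j}$. Writing $\epsilon=(\epsilon_1,\dots,\epsilon_c)$, we have $\rho\cdot\epsilon=A(\sum a_iw_i-\epsilon_j)=0$ in $\QQ/\ZZ$.
\smallskip

Let $\Lambda\subset\QQ^c$ be the span of all these vectors, and let $y\in\QQ^c$ be orthogonal to $\Lambda$. Put $u_i=\lambda_i\cdot y$. After scaling $y$ we may assume that the $u_i$ are integers. Every monomial of $F_j$ satisfies $\sum a_iu_i=y_j$. So the matrices $\diag(t^{u_1},\dots,t^{u_N})$ with $t\in\CC^\times$ preserve $X$. The stabilizer of $X$ in $\PGL(N,\CC)$ is finite, hence all $u_i$ are equal. It follows that $y$ is proportional to $\bd$.
\smallskip

Thus $\Lambda$ contains the vector $d_ke_j-d_je_k$, which is orthogonal to $\bd$. Choose a basis of $\Lambda$ among the vectors $\rho$. By Cramer's rule there is a positive integer $n\le H^C$ such that $n(d_ke_j-d_je_k)$ is an integral combination of this basis. Pairing with $\epsilon$ gives $n\tau_{jk}=0$.
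\end{proof}

\begin{prop}
\label{proposition: tau}
The subgroup of $\QQ/\ZZ$ generated by all the $\tau_{ij}$ has order at most $N^C$.
\end{prop}
\begin{proof}
It is enough to bound the order of $\tau=\tau_{ij}$ for each pair $i\ne j$. Put $s=b_ib_j\ge1$.
\smallskip

Suppose first that $s\ge2$. Let $k$ be the least integer with $2^k>N$. By a \emph{word} we mean a composition of at most $2k$ maps, each equal to $\alpha_i$ or $\alpha_j$. The identity counts as a word. Assume that some $w\in W$ is sent to a special element by no word. By Lemma \ref{lemma: necessary}, every word then sends $w$ into $W$. Consider the $2^k$ compositions of $k$ maps, each equal to $\alpha_i\alpha_j$ or $\alpha_j\alpha_i$. By \eqref{equation: commutator}, their values at $w$ are
\begin{equation*}
(\alpha_j\alpha_i)^k(w)+(\eta_0+\eta_1s+\dots+\eta_{k-1}s^{k-1})\,\tau,\qquad\eta_0,\dots,\eta_{k-1}\in\{0,1\}.
\end{equation*}
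Two of these values coincide, since $|W|<2^k$. The $2^k$ coefficients of $\tau$ are distinct integers between $0$ and $s^k$. So $\tau$ has order at most $s^k\le N^C$.
\smallskip

Otherwise, for each $w\in W$ there are a word $\omega$ and an index $l$ with $d_l\,\omega(w)=\epsilon_l$. We have $\omega(w)=\gamma w+a\epsilon_i+a'\epsilon_j$, where $\gamma\ne0$ and $\gamma,a,a'$ are integers of absolute value at most $N^C$. Hence Lemma \ref{lemma: relations} applies with $H\le N^C$.
\smallskip

Suppose now that $s=1$, that is, $d_i=d_j=2$. Then $\alpha_i\alpha_j$ is the translation by $\sigma=\epsilon_i-\epsilon_j$, and $\tau=2\sigma$. For $w\in W$, consider the first $2N+1$ terms of the sequence
\begin{equation*}
w,\quad\alpha_j(w),\quad\alpha_i\alpha_j(w),\quad\alpha_j\alpha_i\alpha_j(w),\quad\dots
\end{equation*}
If for some $w$ none of them is special, then $w,w+\sigma,\dots,w+N\sigma$ lie in $W$, and $\sigma$ has order at most $N$. Otherwise Lemma \ref{lemma: relations} applies as before, with $H\le CN$.
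\end{proof}

From now on $T$ denotes the order of the group in Proposition \ref{proposition: tau}, and $P=d_1\cdots d_c$. We choose the lift of $g$ so that $\epsilon_1=0$. Then $\tau_{j1}=d_1\epsilon_j$, and so
\begin{equation}
\label{equation: kill}
Td_1\epsilon_j=0\qquad\text{for }j=1,\dots,c.
\end{equation}
We call a finite subset $U\subset\QQ/\ZZ$ \emph{stable} if $b_jU\subset U$ for all $j$, and we write $\langle U\rangle$ for the cyclic group that it generates.

\begin{lem}
\label{lemma: reduction}
Put $Q=Td_1P$. The set $U=QW$ is stable, and $\ord(g)$ divides $Q\,|\langle U\rangle|$. If $T>1$, then $|U|\le(1-\eta)N+C$, where $\eta>0$ depends only on $\bd$.
\end{lem}
\begin{proof}
Let $w\in W$. If $w$ is special, then $Qw=0$ by \eqref{equation: kill}. Otherwise $\alpha_j(w)\in W$, and $b_jQw=Q\alpha_j(w)$ lies in $U$. So $U$ is stable. The integer $Q\,|\langle U\rangle|$ kills every weight, which gives the second claim.
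\smallskip

Suppose $\tau_{ij}\ne0$, and put $s=b_ib_j$. Let $W_0$ be the set of $w\in W$ such that none of $w,\alpha_i(w),\alpha_j(w)$ is special. Then $|W_0|\ge|W|-C$. The fibres of $\alpha_j\alpha_i$ have $s$ elements, so $W_1=\alpha_j\alpha_i(W_0)$ has at least $|W_0|/s$ elements. By Lemma \ref{lemma: necessary} and \eqref{equation: commutator}, both $W_1$ and $W_1+\tau_{ij}$ lie in $W$. Since $Q\tau_{ij}=0$, each element of $W_1$ belongs to a fibre of $W\to U$ with at least two elements. Hence
\begin{equation*}
|U|\le|W|-\tfrac12|W_1|\le\big(1-\tfrac1{2s}\big)N+C.\qedhere
\end{equation*}
\end{proof}

The count of small orbits in the second part of the next lemma is the argument of Matthews \cite{Mat}.

\begin{lem}
\label{lemma: stable}
Let $U$ be a stable set with $n\ge1$ elements.
\begin{enumerate}[(1)]
\item If $r=1$, then $|\langle U\rangle|\le CB^{n/\kappa}$.
\item If $r\ge2$, then $\log|\langle U\rangle|\le Cn^{\frac12+\frac1{2r}}$.
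\end{enumerate}
\end{lem}
\begin{proof}
Put $b=b_1\cdots b_c$. Write $\QQ/\ZZ=A'\oplus A''$, where $A'$ consists of the elements killed by a power of $b$, and $A''$ of those of order coprime to $b$. A suitable power of $b$ acts on $\langle U\rangle$ as the projection to $A''$. So $U''=U\cap A''$ is the projection of $U$, and $\langle U\rangle=G'\oplus\langle U''\rangle$ with $G'\subset A'$. The group $\Gamma$ acts on $A''$ by automorphisms, and $U''$ is a union of orbits.
\smallskip

We prove (1). Define the \emph{depth} of $u$ as the least $k\ge0$ with $B^ku\in A''$. Take $u\in U$ of maximal depth $k$. Then $|G'|\le B^k$. The monoid $\Gamma^+$ contains all but finitely many $\gamma\in\Gamma$ with $|\gamma|\ge1$. Indeed, if $|b_j|>1$, then $\Gamma^+$ maps onto the finite group $\Gamma/\langle b_j\rangle$ and is stable under multiplication by $b_j$.
\smallskip

If $|\gamma|=B^i$ with $0\le i\le k-2$, then $\gamma u$ has depth $k-i\ge2$. Moreover $\gamma u\ne-\gamma u$, because an element killed by $2$ has depth at most $1$. So these elements $\gamma u$ are pairwise distinct, and all but boundedly many of them lie in $U\setminus U''$. This gives $|U\setminus U''|\ge\kappa k-C$, and therefore
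\begin{equation}
\label{equation: nilpotent part}
|G'|\le CB^{|U\setminus U''|/\kappa}.
\end{equation}

Next consider an orbit in $U''$ whose elements have order greater than $2$. Its stabilizer has finite index in $\Gamma$ and does not contain $-1$. So it is generated by an element $\gamma=\pm B^t$ with $t\ge1$. The orbit has $\kappa t$ elements, and their order divides $|\gamma-1|\le B^t+1$. Keeping one orbit for each $\gamma$ that occurs, we obtain
\begin{equation*}
|\langle U''\rangle|\le2B^{|U''|/\kappa}\prod_{t\ge1}(1+B^{-t})^2 .
\end{equation*}
Together with \eqref{equation: nilpotent part}, this proves (1).
\smallskip

We prove (2). Choose multiplicatively independent numbers $\beta_1,\dots,\beta_r$ among the $b_j$. Let $u\in U$, and put $t=|\Gamma^+u|\le n$. There are more than $t$ products $\beta_1^{e_1}\cdots\beta_r^{e_r}$ with $0\le e_i\le t^{1/r}$. So two different products $\gamma,\gamma'$ satisfy $\gamma u=\gamma'u$, and
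\begin{equation}
\label{equation: pigeonhole}
\log\ord(u)\le\log|\gamma-\gamma'|\le Ct^{1/r}.
\end{equation}
Only the primes dividing $b$ can divide $|G'|$. Applying \eqref{equation: pigeonhole} once for each of them, we get $\log|G'|\le Cn^{1/r}$.
\smallskip

If $u\in U''$ lies in an orbit of size $t\le\sqrt n$, then $\ord(u)$ divides the numerator of $\gamma/\gamma'-1$. There are at most $(2n^{1/(2r)}+1)^r\le3^r\sqrt n$ possible ratios $\gamma/\gamma'$, and each numerator has logarithm at most $Cn^{1/(2r)}$. So these orbits together contribute at most $Cn^{\frac12+\frac1{2r}}$ to $\log|\langle U''\rangle|$. Let $t_1,t_2,\dots$ be the sizes of the remaining orbits. They exceed $\sqrt n$ and their sum is at most $n$. By \eqref{equation: pigeonhole} their contribution is at most
\begin{equation*}
C\sum_it_i^{1/r}\le Cn^{\frac1{2r}-\frac12}\sum_it_i\le Cn^{\frac12+\frac1{2r}}.\qedhere
\end{equation*}
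\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: main}]
The lower bounds in (i), (ii) and (iii) are Propositions \ref{proposition: chain}, \ref{proposition: landau} and \ref{proposition: tower} respectively.
\smallskip

For the upper bound in (i) we combine Lemmas \ref{lemma: reduction} and \ref{lemma: stable}. If $T=1$, then $Q$ is bounded and $\ord(g)\le CB^{N/\kappa}$. If $T>1$, then Proposition \ref{proposition: tau} gives $\ord(g)\le N^CB^{(1-\eta)N/\kappa}$, which is again $O(B^{N/\kappa})$. The upper bound in (ii) follows from the same two lemmas, since $Q\le N^C$ and $|U|\le N$.
\smallskip

It remains to treat repeated degrees. Number the equations so that $d_1=d_2$, with $d_1=2$ if two degrees equal $2$. Let $h=g^{Td_1}$, so that $\ord(g)\le N^C\ord(h)$. In the rest of the proof, $W$, $\mu$ and the special elements refer to $h$. By \eqref{equation: kill}, all equations have weight $0$ for $h$. Thus $\alpha_j$ is the multiplication by $b_j$, and every special element is killed by $P$. As $\alpha_1=\alpha_2$, Lemma \ref{lemma: necessary} gives
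\begin{equation}
\label{equation: increase}
b_jw\in W\ \text{ for all }j\qquad\text{and}\qquad\mu(b_1w)\ge\mu(w)+1
\end{equation}
whenever $w\in W$ is not special.
\smallskip

Multiplicities cannot exceed $N$. So for each $w\in W$ one of $w,b_1w,\dots,b_1^Nw$ is special, and hence $Pb_1^Nw=0$. If $d_1=2$, this shows that $\ord(h)$ divides $P$, and we are done. Assume $d_1\ge3$. Only the primes dividing $Pb_1$ can divide $\ord(h)$. Let $\ell$ be one of them, let $\ell^k$ be its largest power that divides the order of a weight, and let $w\in W$ be such a weight. We bound $k$ in two ways.
\smallskip

Suppose $\ell\nmid D$. Choose $j$ with $|b_j|\ge2$ and $\ell\nmid b_j$. If $\ell^k\nmid P$, then none of the elements $b_j^iw$ is special, so all of them lie in $W$. It follows that $\ell^k$ divides $b_j^t-1$ for some $1\le t\le N$. By lifting the exponent, the $\ell$-adic valuation of $b_j^t-1$ exceeds that of $t$ by at most a constant. So $\ell^k\le CN$ in any case. If $D=1$, this applies to every $\ell$, and (iv) is proved.
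\smallskip

Suppose $\ell\mid D$. Choose multiplicatively independent numbers $\beta_1,\dots,\beta_r$ among the $b_j$, with $\beta_1=b_1$. We may assume that $k$ is large. Then there is an integer $e\ge k/C$ such that every product
\begin{equation*}
\gamma=\beta_1^{e_1}\cdots\beta_r^{e_r},\qquad0\le e_i\le e,
\end{equation*}
satisfies $2P|\gamma|<\ell^k$. The elements $\gamma w$ are pairwise distinct, and none of them is killed by $P$. So none is special. Starting from $w$, we multiply first by $\beta_2,\dots,\beta_r$ and then by $\beta_1$, and use \eqref{equation: increase} at each step. This gives $\mu(\gamma w)\ge e_1+1$. Summing over $\gamma$, we find
\begin{equation*}
N\ge(e+1)^{r-1}\cdot\frac{(e+1)(e+2)}2\ge\frac{e^{r+1}}2 .
\end{equation*}
Hence $k\le CN^{1/(r+1)}$. The two bounds on $k$ together give the upper bound in (iii).
\end{proof}

\begin{rmk}
\label{remark: gap}
We do not know the order of magnitude of $\log M(N)$ in case (ii). By Proposition \ref{proposition: cycle}, the question involves the size of the primes $p$ for which $\Gamma_p$ is very small. For these we have used nothing beyond the pigeonhole principle.
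\end{rmk}

Our second theorem is about prime orders. In its second alternative the bound applies to the whole group $\Gamma_p$, which is stronger than a bound on the order of each $1-d_j$.

\begin{thm}
\label{theorem: prime}
Suppose $a=\max d_j-1$ is at least $2$. Let $k\ge1$ be the least integer with $a^k>4c(k+2)$, and put $C_0=64c^2a^k$. If a smooth complete intersection of multidegree $\bd$ in $\PP^{N-1}$ has an automorphism of prime order $p$, then at least one of the following holds:
\begin{enumerate}[(1)]
\item $p$ divides $N+i$ for some integer $i$ with $|i|\le C_0$;
\item the degrees are pairwise distinct, $p$ exceeds all of them, and $|\Gamma_p|\le N$.
\end{enumerate}
\end{thm}
\begin{proof}
Every prime $p\le2C_0+1$ satisfies (1), so we may assume $p>\max d_j$. Take a lift of order $p$. All $w_i$ and $\epsilon_j$ then lie in $\frac1p\ZZ/\ZZ$, which we identify with $\FF_p$. Multiplying the lift by a $p$-th root of unity, we arrange that $\epsilon_1=0$. Each $\alpha_j$ permutes $\FF_p$ and has one fixed point there. So $\sum_{w\in\FF_p}z(w)=c$.
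\smallskip

Suppose that all $\epsilon_j$ vanish. Then $0$ is the only special element of $\FF_p$. Take a nonzero $w\in W$. By Lemma \ref{lemma: necessary} we have $\Gamma_pw\subset W$, hence $|\Gamma_p|\le N$. If $d_i=d_j$ with $i\ne j$, the same lemma shows that $\mu$ increases strictly along the periodic sequence $w,b_iw,b_i^2w,\dots$, which is impossible. So (2) holds.
\smallskip

Suppose that some $\epsilon_j\ne0$, and put $\tau=\tau_{j1}\ne0$. For a permutation $\varphi$ of $\FF_p$, define
\begin{equation*}
\|\varphi\|=\sum_{w\in\FF_p}|\mu(\varphi(w))-\mu(w)| .
\end{equation*}
Then $\|\varphi^{-1}\|=\|\varphi\|$ and $\|\varphi\psi\|\le\|\varphi\|+\|\psi\|$. Lemma \ref{lemma: necessary} gives $\mu(\alpha_i(w))-\mu(w)\ge-z(w)$ for all $i$ and $w$. These differences sum to zero over $w$, so $\|\alpha_i\|\le2c$.
\smallskip

Let $\sigma$ be the translation by $\tau$. By \eqref{equation: commutator} we have $\sigma=\alpha_j\alpha_1(\alpha_1\alpha_j)^{-1}$, hence $\|\sigma\|\le8c$. Put $t=a^k$, and choose $l$ with $b_l=-a$. Then $\alpha_l^k\sigma\alpha_l^{-k}=\sigma^{\pm t}$, and so
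\begin{equation}
\label{equation: short}
\|\sigma^t\|\le8c+4ck<t .
\end{equation}

Consider the cyclic sequence $f(n)=\mu(n\tau)$, $n\in\ZZ/p\ZZ$. Since $\|\sigma\|\le8c$, it splits into at most $8c$ intervals on which $f$ is constant, and any two of its values differ by at most $8c$. We claim that $f$ takes the same value on all intervals of length at least $t$. If not, lift two such intervals with different values into a window of $p$ consecutive integers. Each residue class modulo $t$ meets both of them. So each class contains an $n$ in the window with $f(n)\ne f(n+t)$. This gives $\|\sigma^t\|\ge t$, contrary to \eqref{equation: short}.
\smallskip

Let $f_0$ be this common value, or any value of $f$ if no interval has length at least $t$. Then $f$ differs from $f_0$ in at most $8ct$ places. As $\sum f(n)=N$, we obtain $|N-pf_0|\le64c^2t=C_0$. So (1) holds.
\end{proof}

\begin{rmk}
Proposition \ref{proposition: cycle} is a partial converse for alternative (2). Alternative (1) cannot be dropped. For a primitive $N$-th root of unity $\zeta$, the forms $\sum_{i=1}^N\zeta^{ij}x_i^d$ with $1\le j\le c$ define a smooth complete intersection, because all maximal minors of the matrix $(\zeta^{ij})$ are nonzero. It is preserved by the cyclic permutation of the coordinates, so every prime factor of $N$ occurs as an order.
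\end{rmk}

\section{Application to Equations of Equal Degree}
\label{section: equal}
When all degrees are equal, the constant in Theorem \ref{theorem: main}(iii) can be computed.

\begin{prop}
\label{proposition: equal}
Let $c\ge2$ and $d_1=\dots=d_c=d\ge3$. Then
\begin{equation*}
\log M(N)=\sqrt{\frac{2N}{c-1}}\,\log(d-1)+O(\log N).
\end{equation*}
\end{prop}
\begin{proof}
Put $b=1-d$ and $K=\lfloor\sqrt{2N/(c-1)}\rfloor$. For the upper bound, Proposition \ref{proposition: tau} and \eqref{equation: kill} allow us to assume that all $\epsilon_j$ vanish, at the cost of a factor $N^C$ in the order. Let $w\in W$, and suppose that none of $w,bw,\dots,b^{k-1}w$ is special. By Lemma \ref{lemma: necessary} with $t=c$, the multiplicity grows by at least $c-1$ at each step of this sequence. So its terms are distinct, and
\begin{equation*}
N\ge\sum_{i=0}^{k-1}\big((c-1)i+1\big)\ge\frac{(c-1)k(k-1)}2 .
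\end{equation*}
Hence $k\le K+1$. Special elements are killed by $d$, so every weight is killed by $d(d-1)^{K+1}$. This proves the upper bound.
\smallskip

For the lower bound, let $N$ be large and put $k=K-2$. For $0\le i\le k$, take a block of $(c-1)i+1$ variables of weight $b^i/(d-1)^k$. This uses at most $(c-1)(k+2)^2/2\le N$ variables, and we give weight $0$ to the rest. Let $J$ be a set of variables of nonzero weight. Whenever $J$ meets the $i$-th block, $R(J,E)$ contains the whole next block, which has $c-1$ more variables. So $|R(J,E)|\ge|J|+c-1$. By Lemma \ref{lemma: sufficient} we obtain $M(N)\ge(d-1)^{K-2}$.
\end{proof}

Table \ref{table: examples} shows what Theorem \ref{theorem: main} and Proposition \ref{proposition: equal} give for some complete intersections contained in a cubic hypersurface.

\begin{table}[ht]
\caption{The largest order $M(N)$ of an automorphism in $\PP^{N-1}$.}
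\label{table: examples}
\renewcommand{\arraystretch}{1.3}\centering
\begin{tabular}{|c|c|c|}
\hline
Multidegree & Invariants & Growth\\\hline
$(3,9)$ & $r=1,\ B=2,\ \kappa=1$ & $M(N)\asymp2^N$\\\hline
$(2,3),\ (3,5)$ & $r=1,\ B=2,\ \kappa=2$ & $M(N)\asymp2^{N/2}$\\\hline
$(3,4)$ & $r=2$ & $(1+o(1))\sqrt{N\log N}\le\log M(N)\le CN^{3/4}$\\\hline
$(3,3)$ & $r=1,\ D=2$ & $M(N)=2^{\sqrt{2N}+O(\log N)}$\\\hline
$(3,3,7)$ & $r=2,\ D=2$ & $\log M(N)\asymp N^{1/3}$\\\hline
$(3,3,4)$ & $D=1$ & $M(N)\le N^C$\\\hline
$(2,2,3)$ & two quadrics & $M(N)\le N^C$\\\hline
\end{tabular}
\end{table}

\end{document}
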